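\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathrm{curl}\,\mathrm{curl}\,}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[A fixed point proof of flexibility]{The Monge-Amp\`ere system:\\
a fixed point proof of flexibility\\ in dimension two and arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lewicka's theorem that the planar
Monge-Amp\`ere system in codimension $k\geq 1$ is flexible up to
$\mathcal{C}^{1,\frac{1}{1+4/k}}$. The proof has no ``stages'' and no
Nash-Kuiper iteration. The solution is written as one lacunary series of
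corrugations, whose amplitudes are read off from an unknown matrix field.
That field is found from a single estimate and the Schauder-Tychonoff
theorem. For data of class $\mathcal{C}^{0,\beta}$, the borderline exponent
$\alpha=\beta/2$ is reached as well, whenever it lies below $\frac{1}{1+4/k}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Monge-Amp\`ere system for a map $v:\omega\to\R^k$
on a planar domain:
\begin{equation}\label{MA}
\mathfrak{Det}\,\nabla^2 v \doteq \langle \partial_{11}v, \partial_{22}v\rangle -
|\partial_{12} v|^2 = f \quad \mbox{ in }\;\omega\subset\R^2.
\end{equation}
Lewicka proved in \cite{L2} that its weak solutions are flexible up to
$\mathcal{C}^{1,\frac{1}{1+4/k}}$, for every $k\geq 1$. Our aim is to obtain
this theorem by a much simpler argument.

\bigskip

\noindent Weak solutions of (\ref{MA}) come from the von K\'arm\'an system,
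which has a second unknown $w:\omega\to\R^2$:
\begin{equation}\label{VK}
Q(v,w)\doteq\frac{1}{2}(\nabla v)^T\nabla v + \sym \nabla w = A\quad\mbox{ in }\;\omega.
\end{equation}
It says that $x\mapsto (x+t^2w(x),tv(x))$ is an isometric immersion of the
metric $\Id_2+2t^2A$, up to terms of order $t^4$. For a symmetric matrix
field $F$, write
$\cc F=\partial_{22}F_{11}-2\partial_{12}F_{12}+\partial_{11}F_{22}$. This
operator annihilates symmetric gradients, and $v$ is called a weak solution
of (\ref{MA}) if $-\frac12\cc\big((\nabla v)^T\nabla v\big)=f$ as
distributions. Thus (\ref{VK}) gives (\ref{MA}) with $f=-\cc A$.

\bigskip

\noindent The statement below is \cite[Theorem 1.1]{L2}, except that the
hypothesis $\alpha<\beta/2$ made there is relaxed to $\alpha\leq\beta/2$.

\begin{theorem}\label{th_final}
Let $\omega\subset\R^2$ be open and bounded, $k\geq1$ and $\beta\in(0,2)$. Suppose that
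$v\in\mathcal{C}^1(\bar\omega,\R^k)$, $w\in\mathcal{C}^1(\bar\omega,\R^2)$ and
$A\in\mathcal{C}^{0,\beta}(\bar\omega,\R^{2\times 2}_\sym)$ are such that
$A-Q(v,w)$ is positive definite on $\bar\omega$. Then, for every $\epsilon>0$
and every $\alpha$ with:
$$0<\alpha<\frac{1}{1+4/k},\qquad \alpha\leq\frac{\beta}{2},$$
there are $\tilde v\in\mathcal{C}^{1,\alpha}(\bar \omega,\R^k)$ and
$\tilde w\in\mathcal{C}^{1,\alpha}(\bar\omega,\R^2)$ satisfying:
$$|\tilde v - v|\leq \epsilon, \qquad |\tilde w - w|\leq \epsilon,\qquad
Q(\tilde v,\tilde w)=A \qquad \mbox{ on }\;\bar\omega.$$
\end{theorem}

\noindent As in \cite{L2}, density of weak solutions follows.

\begin{corollary}\label{cor_MA}
Let $\omega\subset\R^2$ be open and bounded, $f\in L^\infty(\omega)$ and
$0<\alpha<\frac{1}{1+4/k}$. Then every map in $\mathcal{C}^0(\bar\omega,\R^k)$
is a uniform limit of weak solutions to (\ref{MA}) of class
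$\mathcal{C}^{1,\alpha}(\bar\omega,\R^k)$.
\end{corollary}

\noindent Results of this type descend from the work of Nash \cite{Nash} and
Kuiper \cite{Kuiper} on isometric immersions, and from its H\"older versions
\cite{Kallen, CDS, DIS}. For (\ref{VK}) with $k=1$, Lewicka and Pakzad
\cite{LP} reached the exponent $1/7$, and Cao and Sz\'ekelyhidi \cite{CS}
reached $1/5$. For general $k$, the exponent $\frac{1}{1+6/k}$ of \cite{L1}
preceded that of \cite{L2}. Larger exponents are known today: $1/3$ for $k=1$,
due to Cao, Hirsch and Inauen \cite{CHI}, and, following \cite{L3, IL1}, the
exponent $1$ for $k\geq 2$, due to Inauen and Lewicka \cite{IL2}. See also
\cite{CHIL} and the account in \cite{IL3}. We do not reprove these larger
exponents.

To our knowledge, all earlier proofs of flexibility in the range of \cite{L2}
have two layers. A ``stage'' mollifies the current approximation and adds
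finitely many corrugations, under inductive bounds on their higher
derivatives. Infinitely many stages are then chained together in a
Nash-Kuiper iteration. The proof given here needs neither layer.

\subsection{Overview of the paper: sections \ref{sec_step} and \ref{sec_fix}}

Section \ref{sec_step} contains four elementary lemmas, all proved in full.
In section \ref{sec_fix} we solve the following normalised problem on the whole
plane. For $u:\R^2\to\R^k$ and a $k$-tuple $B=(B^1,\ldots,B^k)$ of symmetric
matrix fields, we write $\langle u,B\rangle=\sum_{i=1}^k u^iB^i$.

\begin{theorem}\label{th_fix}
Let $k\geq 1$ and $0<\alpha<\frac{k}{k+4}$. There are $\kappa, M>0$, depending
only on $k$ and $\alpha$, with the following property. Let
$D:\R^2\to\R^{2\times2}_\sym$ be continuous and let $B$ be of class
$\mathcal{C}^2$, with:
$$\|D\|_*\leq\frac12,\qquad \|B\|_2\leq\kappa,$$
where $\|\cdot\|_*$ is the H\"older-Zygmund norm of order $2\alpha$:
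\begin{equation}\label{zyg}
\|g\|_*\doteq\|g\|_0+\sup_{x,\,h\neq0}\frac{|g(x+h)-2g(x)+g(x-h)|}{|h|^{2\alpha}}.
\end{equation}
Then there exist continuously differentiable $u:\R^2\to\R^k$ and $z:\R^2\to\R^2$ with:
\begin{equation}\label{model}
Q(u,z)=D+\langle u,B\rangle\quad\mbox{ in }\;\R^2,\qquad
\|u\|_{1,\alpha}+\|\nabla z\|_{0,\alpha}\leq M.
\end{equation}
\end{theorem}

\noindent The idea is as follows. Take any matrix field $g$ with $\|g\|_*\leq1$
and a large ratio $\sigma$. Modulo a symmetric gradient, $g$ is a series of
rank-one fields $a_n^2\,\eta_n\otimes\eta_n$. For $n\geq1$ the directions
$\eta_n$ alternate between $e_1$ and $e_2$, and $a_n^2$ carries the frequencies
of $g$ between $\sigma^{n-2}$ and $\sigma^n$. We realise the $n$-th term by a
corrugation of frequency proportional to $\sigma^n$, using the $k$ coordinates
of $u$ in rotation. The sum of all these corrugations satisfies
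$Q(u,z)-\langle u,B\rangle=g+\mathcal{E}(g)$, with an explicit error
$\mathcal{E}(g)$.

Each amplitude serves two consecutive scales, which costs a factor
$\sigma^{2\alpha}$. Two corrugations interact only if their indices differ by at
least $k$, which gains a factor $\sigma^{-k(1-\alpha)}$. So the error can be made
small in the same norm $\|\cdot\|_*$ when:
$$4\alpha-k(1-\alpha)<0,\qquad\mbox{that is}\qquad \alpha<\frac{1}{1+4/k}.$$
A fixed point of $g\mapsto D-\mathcal{E}(g)$ then solves (\ref{model}).

\bigskip

\noindent Several ingredients are borrowed. The corrugation in Lemma
\ref{lem_step} and the rotation through the codimension directions are
Lewicka's \cite{L1, L2}. Lemma \ref{lem_nash} is Nash's argument \cite{Nash},
adapted to (\ref{VK}) in \cite{LP, L1}. The reduction to two directions modulo a
symmetric gradient is from \cite{CS}, following \cite{DIS}. Describing H\"older
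spaces by lacunary sums and by semigroups is classical, cf.\
\cite[Chapter V]{Stein}. A stage for an equation of the form (\ref{model}) is
formulated in \cite{IL3}, and a fixed point replaces Nash's iteration in
G\"unther's treatment \cite{Gunther} of smooth embeddings.

Feeding the error back into the amplitudes is an idea of K\"all\'en
\cite{Kallen}, used for (\ref{VK}) in \cite{L1, CHI, L3, IL2}. Within one stage
this feedback loses derivatives, so it is repeated only finitely many times, as
remarked in \cite{CHI}. The new point here is to apply it to all scales at
once. The high frequencies of an error are then passed to later corrugations,
and no derivatives are lost.

\subsection{Overview of the paper: sections \ref{sec_final} and \ref{sec_appli}}

In section \ref{sec_final}, a dilation reduces Theorem \ref{th_final} to
Theorem \ref{th_fix}. Corollary \ref{cor_MA} is deduced in section
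\ref{sec_appli}. Beyond basic analysis, the only result quoted in the proof of
Theorem \ref{th_final} is the Schauder-Tychonoff theorem \cite{Tych}: {\em a
continuous map of a nonempty compact convex subset of a Hausdorff locally
convex space into itself has a fixed point.}

\subsection{Notation}

As in \cite{L2}, a field of a given class on $\bar\omega$ is the restriction of
a field of that class on $\R^2$. For $\beta\in(1,2)$, the class
$\mathcal{C}^{0,\beta}$ means $\mathcal{C}^{1,\beta-1}$. The $\mathcal{C}^m$ and
$\mathcal{C}^{m,\alpha}$ norms, denoted $\|\cdot\|_m$ and $\|\cdot\|_{m,\alpha}$,
are always taken over $\R^2$. The exponent $\alpha\in(0,1)$ is fixed throughout.
Constants $C$ depend only on $k,\alpha$, and constants $C_m$ only on
$k,\alpha,m$. For a smooth field $F$ on $\R^2$ and $\mu,S>0$, we write:
$$F=O_\mu(S)\qquad\mbox{when}\qquad \|\nabla^{m}F\|_0\leq C_m\,S\mu^m
\quad\mbox{ for all }\; m\geq0.$$
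Such a bound persists when $\mu$ is increased, and it implies
$\nabla F=O_\mu(\mu S)$. By the Leibniz rule, $O_\mu(S)\,O_\mu(S')=O_\mu(SS')$.

\section{The corrugation ``step'' and other preparatory statements}\label{sec_step}

We begin with two identities. Together they are the ``step'' of
\cite[Lemma 2.1]{L1}.

\begin{lemma}\label{lem_step}
(i) If $v$ is of class $\mathcal{C}^2$ and $u,w,z$ are of class $\mathcal{C}^1$, then:
\begin{equation}\label{add}
Q\big(v+u,\;w+z-(\nabla v)^Tu\big)=Q(v,w)+Q(u,z)-\langle u,\nabla^2v\rangle.
\end{equation}
(ii) Let $a:\R^2\to\R$ be smooth, $\eta\in\R^2$, $\lambda>0$, and let
$E\in\R^k$ be a unit vector. Put $\theta=\lambda\langle x,\eta\rangle$ and:
\begin{equation}\label{corr}
u=\frac{2a\sin\theta}{\lambda}E,\qquad
z=\nabla\Big(\frac{a^2\cos2\theta}{4\lambda^2}\Big),\qquad
R=\frac{\cos2\theta}{4\lambda^2}\nabla^2(a^2)+\frac{2\sin^2\theta}{\lambda^2}\nabla a\otimes\nabla a.
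\end{equation}
Then $Q(u,z)=a^2\eta\otimes\eta+R$.
\end{lemma}

\begin{proof}
Part (i) follows from
$\sym\nabla\big((\nabla v)^Tu\big)=\sym\big((\nabla v)^T\nabla u\big)+\langle u,\nabla^2v\rangle$.
For (ii), add the two formulas:
\begin{align*}
\frac12(\nabla u)^T\nabla u&=a^2(1+\cos2\theta)\,\eta\otimes\eta
+\frac{\sin2\theta}{\lambda}\sym\big(\eta\otimes\nabla(a^2)\big)
+\frac{2\sin^2\theta}{\lambda^2}\nabla a\otimes\nabla a,\\
\sym\nabla z&=-a^2\cos2\theta\;\eta\otimes\eta
-\frac{\sin2\theta}{\lambda}\sym\big(\eta\otimes\nabla(a^2)\big)
+\frac{\cos2\theta}{4\lambda^2}\nabla^2(a^2).\qedhere
\end{align*}
\end{proof}

\noindent Finitely many steps make the deficit uniformly small. No control of
derivatives is needed here.

\begin{lemma}\label{lem_nash}
Let $\omega,v,w,A$ be as in Theorem \ref{th_final} and let $\tau>0$. There are
smooth, compactly supported fields $v_0,w_0$ on $\R^2$ with:
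$$|v_0-v|+|w_0-w|+|A-Q(v_0,w_0)|<\tau\quad\mbox{ on }\;\bar\omega.$$
\end{lemma}

\begin{proof}
Approximating $v,w$ in $\mathcal{C}^1$ and $A$ uniformly near $\bar\omega$, we may
assume that all three are smooth and compactly supported. Put
$\mathcal{D}=A-Q(v,w)$. Let $\zeta_1,\zeta_2,\zeta_3$ be unit vectors at mutual
angles $2\pi/3$, so that $\Id_2=\frac23\sum_i\zeta_i\otimes\zeta_i$. Given
$x_0\in\bar\omega$, set $\xi_i=\mathcal{D}(x_0)^{1/2}\zeta_i$. The matrices
$\xi_i\otimes\xi_i$ form a basis of $\R^{2\times2}_\sym$, in which the coordinates
of $\mathcal{D}$ equal $\frac23$ at $x_0$. Near $x_0$, these coordinates are
therefore squares of smooth functions. A finite partition of unity of the form
$\sum_j\chi_j^2=1$ on $\bar\omega$ now gives:
$$\mathcal{D}=\sum_{i=1}^Na_i^2\,\xi_i\otimes\xi_i\quad\mbox{ on }\;\bar\omega,
\qquad\mbox{with }\; a_i\in\mathcal{C}_c^\infty(\R^2),\;\;\xi_i\in\R^2.$$
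For $i=1,\ldots,N$ in turn, replace the current pair $(v,w)$ by
$(v+u,\,w+z-(\nabla v)^Tu)$, where $u,z$ are given by (\ref{corr}) with $a=a_i$,
$\eta=\xi_i$ and any $E$. By Lemma \ref{lem_step}, this adds
$a_i^2\xi_i\otimes\xi_i+R-\langle u,\nabla^2v\rangle$ to $Q(v,w)$. Since
$u,z,R\to0$ uniformly as $\lambda\to\infty$, it suffices to take $\lambda$ large
enough at each of the $N$ steps.
\end{proof}

\noindent Next comes the usual estimate for series of Weierstrass type.

\begin{lemma}\label{lem_sum}
Let $\lambda_0\geq1$ and $\lambda_{n+1}\geq2\lambda_n$ for all $n\geq 0$.
\begin{itemize}
\item[(i)] If $F_n=O_{\lambda_n}(S\lambda_n^{-1-\alpha})$, then $\sum_nF_n$
converges in $\mathcal{C}^1$ and $\|\sum_nF_n\|_{1,\alpha}\leq CS$.
\item[(ii)] If $F_n=O_{\lambda_n}(S\lambda_n^{-2\alpha})$, then $\sum_nF_n$
converges uniformly and $\|\sum_nF_n\|_*\leq CS$.
\end{itemize}
\end{lemma}

\begin{proof}
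Convergence, and the bounds on $\|\cdot\|_1$ in (i) and on $\|\cdot\|_0$ in (ii),
follow by comparison with a geometric series. Let $p=1$ in case (i) and $p=2$ in
case (ii). The first difference of $\nabla F_n$ with increment $h$ in case (i),
and the second difference of $F_n$ in case (ii), are bounded by
$CS\lambda_n^{-p\alpha}\min\{1,(\lambda_n|h|)^p\}$. It remains to note that:
\[\sum_{\lambda_n|h|\leq1}\lambda_n^{p(1-\alpha)}|h|^p
+\sum_{\lambda_n|h|>1}\lambda_n^{-p\alpha}\leq C|h|^{p\alpha}.\qedhere\]
\end{proof}

\noindent The last lemma produces the amplitudes. Consider the convex set:
$$X=\big\{g:\R^2\to\R^{2\times2}_\sym \mbox{ continuous};\;\;\|g\|_*\leq1\big\},$$
with the topology of locally uniform convergence, and the directions:
$$\eta_0=e_1+e_2,\qquad \eta_n=e_1\;\mbox{ for odd } n,\qquad
\eta_n=e_2\;\mbox{ for even } n\geq2.$$

\begin{lemma}\label{lem_dec}
The set $X$ is compact. Further, let $\sigma\geq2$ and $\mu_n=\sigma^n$. To each
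$g\in X$ one can assign smooth functions $\{a_n\}_{n\geq0}$ and a continuously
differentiable $\Psi:\R^2\to\R^2$, so that:
\begin{equation}\label{dec}
g=\sum_{n=0}^\infty a_n^2\,\eta_n\otimes\eta_n+\sym\nabla\Psi,\qquad
\|\nabla\Psi\|_{0,\alpha}\leq C\sigma^{4\alpha},
\end{equation}
\begin{equation}\label{amp}
a_n=O_{\mu_n}(\sigma^{2\alpha}\mu_n^{-\alpha}),\qquad
\nabla a_n=O_{\mu_n}(\mu_n^{1-\alpha}),\qquad
\nabla^2(a_n^2)=O_{\mu_n}(\mu_n^{2-2\alpha}).
\end{equation}
Each map $g\mapsto\nabla^ma_n$ is continuous for locally uniform convergence.
\end{lemma}

\begin{proof}
{\bf 1. (The heat flow)} Let $G_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$ and
$P_tg=G_t\ast g$. For $g\in X$ and $t>0$:
\begin{equation}\label{heat}
\|\nabla^mP_tg\|_0\leq C_mt^{-m/2}\;\mbox{ for } m\geq0,\qquad
\|\nabla^mP_tg\|_0\leq C_mt^{\alpha-m/2}\;\mbox{ for } m\geq2.
\end{equation}
The first bound holds because $\|\nabla^mG_t\|_{L^1}=C_mt^{-m/2}$. The kernel
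$\partial_{ij}G_t$ is even and has integral zero, so:
$$\partial_{ij}P_tg(x)=\frac12\int_{\R^2}\partial_{ij}G_t(h)\,
\big(g(x+h)-2g(x)+g(x-h)\big)\,\mathrm{d}h.$$
This gives the second bound for $m=2$. For $m>2$, write
$\nabla^2P_tg=G_{t/2}\ast\nabla^2P_{t/2}\,g$ and put the remaining derivatives on
the kernel. Since $\partial_tP_tg=\Delta P_tg$, we get for every $s>0$:
\begin{equation}\label{ftc}
g=P_sg-\int_0^s\Delta P_tg\;\mathrm{d}t.
\end{equation}
In particular $|g(x+h)-g(x)|\leq C(|h|s^{-1/2}+s^\alpha)$ for all $s$, so $X$ is
equicontinuous. It is also uniformly bounded and closed, hence compact by the
Arzel\`a-Ascoli theorem.

\smallskip

{\bf 2. (Splitting into scales)} Every smooth symmetric matrix field $F$ satisfies:
\begin{equation}\label{ricci}
\Delta F=(\cc F)\,\Id_2+\sym\nabla\, Y(F),
\end{equation}
where
$Y(F)=\big(\partial_1(F_{11}-F_{22})+2\partial_2F_{12},\;
2\partial_1F_{12}-\partial_2(F_{11}-F_{22})\big)$,
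as one sees by comparing the three entries. Insert (\ref{ricci}) in (\ref{ftc})
with $s=1$ to obtain:
$$g=P_1g+\Big(\int_0^1f_t\;\mathrm{d}t\Big)\Id_2+\sym\nabla\Psi_0,\qquad
f_t=-\cc P_tg,\quad \Psi_0=-\int_0^1Y(P_tg)\;\mathrm{d}t.$$
By (\ref{heat}) and interpolation, $\|Y(P_tg)\|_{1,\alpha}\leq Ct^{\alpha/2-1}$ for
$t\leq1$. Hence $\|\Psi_0\|_{1,\alpha}\leq C$.

The matrices $\eta_n\otimes\eta_n$, $n=0,1,2$, form a basis of
$\R^{2\times2}_\sym$. Write $P_1g=\sum_{n=0}^2b_n\,\eta_n\otimes\eta_n$, put
$b_n=0$ for $n\geq3$, and define:
$$\rho_n=b_n+\int_{I_n}f_t\;\mathrm{d}t,\qquad
I_n=\big(\mu_n^{-2},\;\sigma^4\mu_n^{-2}\big]\cap(0,1].$$
The interval $I_0$ is empty. The intervals $I_1,I_3,\ldots$ partition $(0,1]$, and
so do $I_2,I_4,\ldots$ Therefore:
\begin{equation}\label{dec0}
g=\sum_{n=0}^\infty\rho_n\,\eta_n\otimes\eta_n+\sym\nabla\Psi_0.
\end{equation}
Denoting $\delta_n=\sigma^{2\alpha}\mu_n^{-\alpha}$, we claim that:
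\begin{equation}\label{rho}
\nabla^j\rho_n=O_{\mu_n}\big(\delta_n^{2-j}\mu_n^{j(1-\alpha)}\big)\qquad\mbox{for }\;j=0,1,2.
\end{equation}
The term $b_n$ obeys these bounds by (\ref{heat}), because $\delta_n,\mu_n\geq1$
for $n\leq2$. For the integral, (\ref{heat}) gives
$\|\nabla^mf_t\|_0\leq C_mt^{\alpha-1-m/2}$ for all $m\geq0$. On $I_n$ we have
$t^{\alpha/2}\leq\delta_n$. Thus $\int_{I_n}\|f_t\|_0\,\mathrm{d}t\leq C\delta_n^2$,
while for $m\geq\max\{j,1\}$ we have $m>j\alpha$ and:
$$\int_{I_n}\|\nabla^mf_t\|_0\;\mathrm{d}t\leq
C_m\delta_n^{2-j}\int_{\mu_n^{-2}}^\infty t^{(j\alpha-m)/2-1}\;\mathrm{d}t
\leq C_m\delta_n^{2-j}\mu_n^{m-j\alpha}.$$
This proves (\ref{rho}).

\smallskip

{\bf 3. (Square roots)} Let $c>0$ be a constant, depending only on $\alpha$, such
that $|\rho_n|\leq c\,\delta_n^2$. Set:
$$a_n=(2c\,\delta_n^2+\rho_n)^{1/2},\qquad \Psi(x)=\Psi_0(x)-Hx,\qquad
H=2c\sum_{n=0}^\infty\delta_n^2\,\eta_n\otimes\eta_n.$$
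The matrix $H$ is constant and symmetric, with $|H|\leq C\sigma^{4\alpha}$, so
(\ref{dec0}) yields (\ref{dec}). The function $\rho_n/\delta_n^2=O_{\mu_n}(1)$
takes values in $[-c,c]$, where $y\mapsto(2c+y)^{\pm1/2}$ is smooth. By the chain
rule, $a_n=O_{\mu_n}(\delta_n)$ and $1/a_n=O_{\mu_n}(1/\delta_n)$. The other two
bounds in (\ref{amp}) follow from (\ref{rho}), since
$\nabla a_n=\nabla\rho_n/(2a_n)$ and $\nabla^2(a_n^2)=\nabla^2\rho_n$.

Finally, $I_n$ stays away from $0$, so $\nabla^m\rho_n$ is a sum of convolutions of
the entries of $g$ with fixed integrable kernels. As $X$ is uniformly bounded,
$\nabla^m\rho_n$ depends continuously on $g\in X$. So does $\nabla^ma_n$, by the
chain rule.
\end{proof}

\section{The lacunary series and the fixed point: a proof of Theorem \ref{th_fix}}\label{sec_fix}

The construction has two parameters, $\Lambda\geq1$ and $\sigma\geq2$, which are
chosen in step 3. The constants $C$, and those implicit in the symbols $O_\mu$,
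do not depend on $\Lambda$, $\sigma$, $n$ or $g$.

\begin{proof}[Proof of Theorem \ref{th_fix}]
{\bf 1. (The series)} Let $\lambda_n=\Lambda\mu_n=\Lambda\sigma^n$. Let
$E_0,E_1,\ldots$ run periodically through the standard basis of $\R^k$, so that
$E_m\perp E_n$ whenever $0<|n-m|<k$. Given $g\in X$, take $a_n$ and $\Psi$ from
Lemma \ref{lem_dec}. Let $u_n,z_n,R_n$ be the fields (\ref{corr}) built from
$a_n,\eta_n,\lambda_n,E_n$. Write $U_n=\sum_{m<n}u_m$ and define:
\begin{equation}\label{series}
u=\sum_{n=0}^\infty u_n,\qquad
z=\Psi+\sum_{n=0}^\infty\big(z_n-(\nabla U_n)^Tu_n\big).
\end{equation}
Put $L=(\Lambda\sigma^2)^\alpha\geq 1$. By (\ref{amp}) we have
$a_n=O_{\lambda_n}(L\lambda_n^{-\alpha})$, and the trigonometric factors in
(\ref{corr}) are $O_{\lambda_n}(1)$. Hence:
\begin{equation}\label{sizes}
u_n=O_{\lambda_n}(L\lambda_n^{-1-\alpha}),\qquad
z_n=O_{\lambda_n}(L^2\lambda_n^{-1-2\alpha}),\qquad \nabla U_n=O_{\lambda_n}(L).
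\end{equation}
By Lemma \ref{lem_sum}(i) and (\ref{dec}), both series in (\ref{series}) converge
in $\mathcal{C}^1$, and:
\begin{equation}\label{bound}
\|u\|_{1,\alpha}+\|\nabla z\|_{0,\alpha}\leq CL^2\doteq M.
\end{equation}

\smallskip

{\bf 2. (The error)} By Lemma \ref{lem_step}, adding the $n$-th terms to the
partial sums of (\ref{series}) increases $Q$ by
$a_n^2\eta_n\otimes\eta_n+R_n-\langle u_n,\nabla^2U_n\rangle$. Starting from
$Q(0,\Psi)=\sym\nabla\Psi$, summing over $n$ and using (\ref{dec}), we get:
\begin{equation}\label{error}
\begin{split}
&Q(u,z)-\langle u,B\rangle=g+\mathcal{E}(g),\\
&\mbox{where}\quad\mathcal{E}(g)=\sum_{n=0}^\infty R_n
-\sum_{n=0}^\infty\langle u_n,\nabla^2U_n\rangle-\langle u,B\rangle.
\end{split}
\end{equation}

\smallskip

{\bf 3. (The estimate)} The last two bounds in (\ref{amp}) give:
\begin{equation}\label{self}
R_n=O_{\lambda_n}\big(\lambda_n^{-2}\mu_n^{2-2\alpha}\big)
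=O_{\lambda_n}\big(\Lambda^{2\alpha-2}\,\lambda_n^{-2\alpha}\big).
\end{equation}
By the choice of the vectors $E_n$, only the terms $u_m$ with $m\leq n-k$
contribute to $\langle u_n,\nabla^2U_n\rangle$. For these,
$\nabla^2u_m=O_{\lambda_n}(L\lambda_m^{1-\alpha})$ by (\ref{sizes}), and
$\sum_{m\leq n-k}\lambda_m^{1-\alpha}\leq C(\sigma^{-k}\lambda_n)^{1-\alpha}$. Thus:
\begin{equation}\label{cross}
\langle u_n,\nabla^2U_n\rangle
=O_{\lambda_n}\big(L^2\sigma^{-k(1-\alpha)}\lambda_n^{-2\alpha}\big)
=O_{\lambda_n}\big(\Lambda^{2\alpha}\sigma^{(k+4)\alpha-k}\,\lambda_n^{-2\alpha}\big).
\end{equation}
Since $2\alpha<1+\alpha$, we also have
$\|\langle u,B\rangle\|_*\leq C\|\langle u,B\rangle\|_{1,\alpha}\leq CM\kappa$.
Applying Lemma \ref{lem_sum}(ii) to (\ref{self}) and (\ref{cross}), we arrive at:
\begin{equation}\label{key}
\|\mathcal{E}(g)\|_*\leq C\big(\Lambda^{2\alpha-2}
+\Lambda^{2\alpha}\sigma^{(k+4)\alpha-k}+M\kappa\big)\qquad\mbox{for all }\;g\in X.
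\end{equation}
The exponents $2\alpha-2$ and $(k+4)\alpha-k$ are negative. Choose $\Lambda$ large,
then $\sigma$ large, which fixes $M$, and then $\kappa$ small, so that the right
hand side of (\ref{key}) is at most $\frac12$. These choices depend only on $k$
and $\alpha$.

\smallskip

{\bf 4. (The fixed point)} As $\|D\|_*\leq\frac12$, the map
$g\mapsto D-\mathcal{E}(g)$ sends $X$ into itself. It is continuous. Indeed, each
of $u_n$, $R_n$ and $\langle u_n,\nabla^2U_n\rangle$ depends continuously on $g$ by
Lemma \ref{lem_dec}, and their series converge uniformly in $x\in\R^2$ and
$g\in X$ by (\ref{sizes}), (\ref{self}) and (\ref{cross}). The set $X$ is compact
and convex in the Fr\'echet space of continuous matrix fields on $\R^2$. The
Schauder-Tychonoff theorem gives $g\in X$ with $g+\mathcal{E}(g)=D$. For this $g$,
(\ref{error}) and (\ref{bound}) are the two assertions in (\ref{model}).
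\end{proof}

\section{A proof of Theorem \ref{th_final}}\label{sec_final}

Let $\kappa,M$ be the constants of Theorem \ref{th_fix}. Fix $\delta>0$ so small
that $M\delta^2|x|\leq\epsilon/4$ for all $x\in\bar\omega$. Lemma \ref{lem_nash}
provides smooth, compactly supported $v_0,w_0$ with:
$$|v_0-v|+|w_0-w|<\frac{\epsilon}{2},\qquad
|A-Q(v_0,w_0)|<\frac{\delta^2}{4}\qquad\mbox{ on }\;\bar\omega.$$
The second inequality persists near $\bar\omega$. Multiplying $A-Q(v_0,w_0)$ by a
cut-off function, we obtain a compactly supported field $\mathcal{D}_0$ of class
$\mathcal{C}^{0,\beta}$, which equals $A-Q(v_0,w_0)$ on $\bar\omega$ and satisfies
$\|\mathcal{D}_0\|_0\leq\delta^2/4$. Its second differences are bounded by a
multiple of $\min\{1,|h|^\beta\}\leq|h|^{2\alpha}$, so
$\|\mathcal{D}_0\|_*<\infty$. This is the only use of $\alpha\leq\beta/2$.

For $r\in(0,1)$, consider the dilated data:
$$D(y)=\frac{1}{\delta^2}\mathcal{D}_0(ry),\qquad
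B^i(y)=\frac{r}{\delta}(\nabla^2v_0^i)(ry).$$
They satisfy $\|D\|_*\leq\frac14+r^{2\alpha}\delta^{-2}\|\mathcal{D}_0\|_*$ and
$\|B\|_2\leq r\delta^{-1}\|\nabla^2v_0\|_2$. For all small $r$, Theorem
\ref{th_fix} therefore yields a solution $(u,z)$ of (\ref{model}). Subtracting a
constant, we may assume $z(0)=0$. The fields:
$$\hat u(x)=\delta r\,u(x/r),\qquad \hat z(x)=\delta^2r\,z(x/r)$$
then satisfy $Q(\hat u,\hat z)=\mathcal{D}_0+\langle\hat u,\nabla^2v_0\rangle$. Define:
$$\tilde v=v_0+\hat u,\qquad \tilde w=w_0+\hat z-(\nabla v_0)^T\hat u.$$
Both fields are locally of class $\mathcal{C}^{1,\alpha}$ on $\R^2$, and
(\ref{add}) gives:
$$Q(\tilde v,\tilde w)=Q(v_0,w_0)+\mathcal{D}_0=A\quad\mbox{ on }\;\bar\omega.$$
Finally, $|\hat u|\leq M\delta r$ and $|\hat z(x)|\leq M\delta^2|x|\leq\epsilon/4$
on $\bar\omega$. Hence, on $\bar\omega$:
$$|\tilde v-v|\leq\frac\epsilon2+M\delta r,\qquad
|\tilde w-w|\leq\frac{3\epsilon}{4}+M\delta r\,\|\nabla v_0\|_0.$$
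Both bounds are below $\epsilon$ once $r$ is small enough. \qed

\section{Application: density of weak solutions}\label{sec_appli}

\begin{proof}[Proof of Corollary \ref{cor_MA}]
Polynomial maps are dense in $\mathcal{C}^0(\bar\omega,\R^k)$, so it is enough to
approximate a smooth $v$. Extend $f$ by zero and let $\phi$ be its Newtonian
potential, with $-\Delta\phi=f$. Since $f$ is bounded, $\phi$ is locally of class
$\mathcal{C}^{1,\gamma}$ for every $\gamma<1$. Put $A=(\phi+c)\,\Id_2$, with a
constant $c$ so large that $A-Q(v,0)$ is positive definite on $\bar\omega$.
Theorem \ref{th_final}, applied with $\beta=1+\alpha$, gives $\tilde v,\tilde w$ of
class $\mathcal{C}^{1,\alpha}$ with $Q(\tilde v,\tilde w)=A$ and with $\tilde v$
arbitrarily close to $v$. Then, as distributions on $\omega$:
\[-\frac12\cc\big((\nabla\tilde v)^T\nabla\tilde v\big)=-\cc A=-\Delta\phi=f.\qedhere\]
\end{proof}

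\begin{thebibliography}{99}

\bibitem{CHI} W. Cao, J. Hirsch and D. Inauen, {\em $C^{1,\frac13-}$ very weak
solutions to the two dimensional Monge-Amp\`ere equation}, arXiv:2310.06693.

\bibitem{CHIL} W. Cao, J. Hirsch, D. Inauen and M. Lewicka, {\em Full flexibility
of the Monge-Amp\`ere system in codimension $d_*-d+1$}, arXiv:2603.28909.

\bibitem{CS} W. Cao and L. Sz\'ekelyhidi Jr., {\em Very weak solutions to the
two-dimensional Monge-Amp\`ere equation}, Sci. China Math. {\bf 62} (2019), 1041--1056.

\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., {\em $h$-principle
and rigidity for $C^{1,\alpha}$ isometric embeddings}, arXiv:0905.0370.

\bibitem{DIS} C. De Lellis, D. Inauen and L. Sz\'ekelyhidi Jr., {\em A Nash-Kuiper
theorem for $C^{1,\frac15-\delta}$ immersions of surfaces in $3$ dimensions},
Rev. Mat. Iberoam. {\bf 34} (2018), 1119--1152.

\bibitem{Gunther} M. G\"unther, {\em On the perturbation problem associated to
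isometric embeddings of Riemannian manifolds}, Ann. Global Anal. Geom. {\bf 7}
(1989), 69--77.

\bibitem{IL1} D. Inauen and M. Lewicka, {\em The Monge-Amp\`ere system in
dimension two and codimension three}, arXiv:2501.12474.

\bibitem{IL2} D. Inauen and M. Lewicka, {\em The Monge-Amp\`ere system in
dimension two is fully flexible in codimension two}, arXiv:2504.03582.

\bibitem{IL3} D. Inauen and M. Lewicka, {\em Flexibility for the Monge-Amp\`ere
system implies flexibility for isometric immersions into Riemannian manifolds},
arXiv:2611.24712.

\bibitem{Kallen} A. K\"all\'en, {\em Isometric embedding of a smooth compact
manifold with a metric of low regularity}, Ark. Mat. {\bf 16} (1978), 29--50.

\bibitem{Kuiper} N. Kuiper, {\em On $C^1$-isometric imbeddings I, II},
Indag. Math. {\bf 17} (1955), 545--556, 683--689.

\bibitem{L1} M. Lewicka, {\em The Monge-Amp\`ere system: convex integration in
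arbitrary dimension and codimension}, arXiv:2210.04363.

\bibitem{L2} M. Lewicka, {\em The Monge-Amp\`ere system: convex integration with
improved regularity in dimension two and arbitrary codimension}, arXiv:2308.13719.

\bibitem{L3} M. Lewicka, {\em The Monge-Amp\`ere system in dimension two: a
further regularity improvement}, arXiv:2405.00231.

\bibitem{LP} M. Lewicka and M.R. Pakzad, {\em Convex integration for the
Monge-Amp\`ere equation in two dimensions}, Anal. PDE {\bf 10} (2017), 695--727.

\bibitem{Nash} J. Nash, {\em $C^1$ isometric imbeddings}, Ann. of Math. {\bf 60}
(1954), 383--396.

\bibitem{Stein} E.M. Stein, {\em Singular integrals and differentiability
properties of functions}, Princeton University Press, 1970.

\bibitem{Tych} A. Tychonoff, {\em Ein Fixpunktsatz}, Math. Ann. {\bf 111} (1935),
767--776.

\end{thebibliography}

\end{document}
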